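\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amssymb,amsmath,enumerate}
\usepackage[hidelinks]{hyperref}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\e}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cQ}{\mathcal Q}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Ultrametric skeletons with optimal dilation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The ultrametric skeleton theorem [Mendel, Naor 2013] finds in every compact metric probability space $(X,d,\mu)$ a subset of ultrametric distortion $O(1/\e)$ that carries a probability measure $\nu$ with $\nu(B(x,r))\le\mu(B(x,C_\e r))^{1-\e}$. The best bound on the dilation so far was $C_\e=O(1/\e)$ [Mendel 2022, 2026]. We prove the theorem with $C_\e=1+\e$. More precisely, the least distortion that permits exponent $1-\e$ and dilation $1+\delta$ is of order $1/\e+1/\delta$. The same method gives distortion $(2e+o(1))/\e$ together with dilation $1+o(1)$, and it replaces both dilations in the two-sided skeleton theorem [Mendel 2026] by universal constants.
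\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $(X,d)$ be a compact metric space and let $\mu$ be a Borel probability measure on it. We write $B(x,r)$ for the closed ball of radius $r$ around $x$, and $N_r(A)=\{x\in X:\ d(x,A)\le r\}$ for the closed $r$-neighborhood of a set $A$. A metric $\rho$ is an \emph{ultrametric} when $\rho(x,y)\le\max\{\rho(x,z),\rho(z,y)\}$ for all $x,y,z$. A subset $U\subseteq X$ has \emph{ultrametric distortion} at most $D\ge1$ when some ultrametric on $U$ lies between $d$ and $Dd$.

A \emph{skeleton} of $(X,d,\mu)$ with \emph{distortion} $D$, \emph{exponent} $\theta$ and \emph{dilation} $C$ consists of a closed set $U\subseteq X$ of ultrametric distortion at most $D$ and a Borel probability measure $\nu$ on $U$ such that
\begin{equation}\label{eq:skeleton}
\nu(B(x,r))\le\mu(B(x,Cr))^{\theta}\qquad\text{for all $x\in X$ and $r\ge0$.}
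\end{equation}
Mendel and Naor~\cite{MN-hausdorff,MN-skeleton} proved that for every $\e\in(0,1)$ there is a skeleton with distortion $O(1/\e)$, exponent $1-\e$ and dilation $e^{O(1/\e^2)}$. Their theorem contains the nonlinear Dvoretzky theorems for cardinality and for Hausdorff dimension, and it implies Talagrand's majorizing measures theorem; see~\cite{MN-skeleton}.

Mendel~\cite{M-simple} gave a short proof for $\lambda$-doubling spaces, with distortion $8t$, exponent $1-1/t$ and dilation $16t+1$, but with an extra factor $\lambda^{2/t}$ on the right-hand side of~\eqref{eq:skeleton}. He conjectured that dilation $O(t)$ is attainable in all compact spaces, and recently proved it.

\begin{theorem}[{\cite[Theorem~3.1]{M-regular}}]\label{thm:known}
For every integer $t\ge2$, every compact metric probability space has a skeleton with distortion $16t$, exponent $1-1/t$ and dilation $33t$.
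\end{theorem}

\subsection{Dilation close to one}
In all of these results the dilation tends to infinity as the exponent tends to $1$. We show that it can tend to $1$ instead, with no increase in the distortion. The estimate holds for arbitrary closed sets as well as for balls.

\begin{theorem}\label{thm:main}
Let $(X,d)$ be a compact metric space with a Borel probability measure $\mu$. Let $t\ge2$ be an integer, and let $\tau$ be a real number with $\tau\ge t$ and $\tau>2$. Then there are a closed set $U\subseteq X$ and a Borel probability measure $\nu$ on $U$ such that:
\begin{itemize}
\item $U$ has ultrametric distortion at most $4(t+\tau-1)$.
\item Every nonempty closed set $A\subseteq X$ satisfies
\begin{equation}\label{eq:sets}
\nu(A)\le\mu\bigl(N_{\kappa\diam(A)}(A)\bigr)^{1-1/t},
\end{equation}
where $\kappa=2/(\tau-2)$.
\end{itemize}
In particular, for $\tau=t+1$ the distortion is at most $8t$, and
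\[
\nu(B(x,r))\le\mu\Bigl(B\Bigl(x,\Bigl(1+\frac4{t-1}\Bigr)r\Bigr)\Bigr)^{1-1/t}
\qquad\text{for all $x\in X$ and $r\ge0$.}
\]
\end{theorem}

The last assertion holds because~\eqref{eq:sets}, applied to a ball, gives~\eqref{eq:skeleton} with $C=1+2\kappa$. Compared with~\cite{M-simple}, the distortion and the exponent are unchanged, the doubling assumption and the factor $\lambda^{2/t}$ are gone, and the dilation drops from $16t+1$ to $1+4/(t-1)$. The trade-off between the three parameters in Theorem~\ref{thm:main} is the best possible, up to a universal factor in the distortion.

\begin{corollary}\label{cor:tight}
For $\e\in(0,1)$ and $\delta>0$, let $D(\e,\delta)$ be the infimum of those $D$ for which every compact metric probability space has a skeleton with distortion $D$, exponent $1-\e$ and dilation $1+\delta$. Then
\[
\frac12\max\Bigl\{\frac1\e,\frac1\delta\Bigr\}\le D(\e,\delta)\le\frac{12}\e+\frac{16}\delta .
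\]
\end{corollary}

Theorem~\ref{thm:main} and Corollary~\ref{cor:tight} are proved in Section~\ref{sec:proof}. Two further results come from the same method. The first, proved in Section~\ref{sec:constant}, lowers the constant in the distortion.

\begin{theorem}\label{thm:2e}
Let $m\ge1$ and $t\ge8e^{m+1}$ be integers. Every compact metric probability space has a skeleton with distortion $2e^{1+1/m}t$, exponent $1-1/t$ and dilation $1+8e^{2m+1}/t$.
\end{theorem}

For $m=\lfloor\sqrt{\log t}\rfloor$ and $t\to\infty$, the distortion is $(2e+o(1))t$ and the dilation is $1+t^{-1+o(1)}$. A skeleton with exponent $1-1/t$ of the uniform measure on $n$ points has at least $n^{1-1/t}$ points. Even for this consequence alone, $2e$ is the best leading constant that we know of; it is due to Naor and Tao~\cite{NT}.

The second result concerns \emph{regular} skeletons, in which $\nu$ is also bounded from below. They were introduced for doubling spaces in~\cite{M-ahlfors} and constructed for all compact spaces in~\cite{M-regular}.

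\begin{theorem}\label{thm:regular}
For every integer $t\ge2$, every compact metric probability space $(X,d,\mu)$ has a skeleton $(U,\nu)$ with distortion $32\max\{t,243\}$, exponent $1-1/t$ and dilation $321$ that has the following additional property. For all $y\in U$ and $r>0$, the ball $B(y,r)$ contains a ball $B(z,r/3000)$ such that
\begin{equation}\label{eq:lower}
\nu(B(y,r))\ge\tfrac12\,\mu(B(z,r/3000))^{1-1/t}.
\end{equation}
\end{theorem}

In~\cite[Theorem~1.1]{M-regular} the distortion is $32t$, and the numbers $129t$ and $5120t$ stand in place of $321$ and $3000$. Theorem~\ref{thm:regular} is proved in Section~\ref{sec:regular}. Its dilation cannot be brought close to $1$: we show in Section~\ref{sec:remarks} that~\eqref{eq:lower} forces dilation at least $3$.

\subsection{A rounding lemma}
By compactness it will suffice to treat finite spaces, so let $X$ be finite. All measures are finite and nonnegative. For measures $\alpha,\beta$ of equal total mass, let $W(\alpha,\beta)$ be the least $\eta\ge0$ such that
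\begin{equation}\label{eq:W}
\alpha(S)\le\beta(N_\eta(S))\qquad\text{for every }S\subseteq X.
\end{equation}
If $\beta$ is obtained from $\alpha$ by moving mass over distances at most $\eta$, then $W(\alpha,\beta)\le\eta$. The converse, which we do not need, follows from Strassen's theorem~\cite{Strassen}. Thus $W$ is the $\infty$-Wasserstein distance.

\begin{definition}[Local class]
A class $\cC$ of measures on $X$ is \emph{$\eta$-local} if it satisfies the following two conditions.
\begin{itemize}
\item If $\alpha\in\cC$ and $\beta\le\alpha$, then $\beta\in\cC$.
\item If $\alpha,\beta\in\cC$ and $N_\eta(\supp\alpha)\cap\supp\beta=\varnothing$, then $\alpha+\beta\in\cC$.
\end{itemize}
\end{definition}

Local classes need not be convex. The new ingredient in all three theorems is that they are convex up to a displacement of $\eta$.

\begin{lemma}[Rounding lemma]\label{lem:round}
Let $\cC$ be an $\eta$-local class of measures on a finite metric space. Suppose that a measure $\sigma$ satisfies $\sigma\le\E\beta$ for some random element $\beta$ of $\cC$. Then there is $\sigma'\in\cC$, of the same total mass as $\sigma$, with $\supp\sigma'\subseteq\supp\sigma$ and $W(\sigma,\sigma')\le\eta$.
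\end{lemma}

Here is how the lemma is used. The arguments in~\cite{MN-skeleton,M-simple,M-regular} bound $\nu(B(x,r))$ by the mass of a single cluster that contains $B(x,r)\cap U$. Such a cluster may have diameter of order $tr$, so the dilation obtained is at least of the order of the distortion. We let the ball meet many clusters, and control instead the density of the measure and the distance that mass travels.

The measure $\nu$ is obtained from $\mu$ one scale at a time. At scale $R$ the current measure has density at most $\mu(B(y,R))^{-1/t}$ at $y$. This is a pointwise counterpart of the potential used by Bartal~\cite{Bartal} and Mendel~\cite{M-simple}. The random partitions of~\cite{MN-ramsey,NT} break the support into well separated clusters and respect this density bound \emph{on average}. Lemma~\ref{lem:round} turns the average into a single measure while moving mass by only $O(R/t)$. Hence all the mass that ends up in a set $A$ of diameter about $R$ was within distance $O(R/t)$ of $A$ at scale $R$, and the density bound gives~\eqref{eq:sets}.

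\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We first record the properties of $W$ that will be used. It is symmetric, as one sees by applying~\eqref{eq:W} to the complement of $N_\eta(S)$. Directly from~\eqref{eq:W}, it satisfies the triangle inequality and
\[
W(\alpha+\alpha',\beta+\beta')\le\max\{W(\alpha,\beta),W(\alpha',\beta')\}.
\]
If $W(\alpha,\beta)$ is smaller than every nonzero distance in $X$, then $\alpha=\beta$. Whenever we state a bound on $W(\alpha,\beta)$, the equality of the total masses is part of the statement.

The next proof repeatedly keeps a set and deletes its neighborhood, as in~\cite{AP,Bartal}. The set is not a ball but a set of least expansion, a choice familiar from Petridis's proof of Pl\"unnecke's inequality~\cite{Petridis}.

\begin{proof}[Proof of Lemma~\ref{lem:round}]
We use induction on the size of $Z=\supp\sigma$. If $Z=\varnothing$, take $\sigma'=0$. Otherwise fix a value $\beta_0\in\cC$ of $\beta$ with $\beta_0(Z)\ge\sigma(Z)$. Choose a nonempty set $P\subseteq Z$ that maximizes the ratio
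\[
q=\frac{\beta_0(P)}{\sigma(N_\eta(P))}.
\]
Since $Z$ itself is a candidate, $q\ge1$. Hence $\sigma_1=q^{-1}\beta_0|_P$ belongs to $\cC$. Put $E=N_\eta(P)$. The measures $\sigma_1$ and $\sigma|_E$ have the same mass, and by the maximality of $q$ every $S\subseteq X$ satisfies
\[
\sigma_1(S)=q^{-1}\beta_0(S\cap P)\le\sigma(N_\eta(S\cap P))\le\sigma|_E(N_\eta(S)).
\]
Thus $W(\sigma_1,\sigma|_E)\le\eta$.

The measure $\sigma|_{Z\setminus E}$ is also dominated by $\E\beta$, and its support is smaller than $Z$. By induction there is $\sigma_2\in\cC$, supported in $Z\setminus E$, with $W(\sigma_2,\sigma|_{Z\setminus E})\le\eta$. By locality $\sigma'=\sigma_1+\sigma_2$ belongs to $\cC$, and it has the required properties.
\end{proof}

\begin{definition}[Components]
An \emph{$\eta$-chain} in a set $S\subseteq X$ is a finite sequence of points of $S$ whose consecutive distances are at most $\eta$. The \emph{$\eta$-components} of $S$ are the classes of points that are joined by $\eta$-chains in $S$.
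\end{definition}

We need three auxiliary lemmas, whose proofs are included in Appendix~\ref{sec:appendix}. The first is folklore. The second is the fragmentation procedure of Naor and Tao~\cite[Lemma~2.1]{NT}, which builds on~\cite{CKR,MN-ramsey}. The third is a compactness argument in the spirit of~\cite[\S2]{MN-hausdorff}; its second part is used only in Section~\ref{sec:regular}.

\begin{lemma}\label{lem:chain}
A set has ultrametric distortion at most $D$ if and only if, for every $\eta>0$, each of its $\eta$-components has diameter at most $D\eta$.
\end{lemma}

\begin{lemma}\label{lem:frag}
Let $\mu$ be a measure of full support on a finite metric space $X$, and let $s,\eta>0$. There is a random set $F\subseteq X$ whose $\eta$-components all have diameter at most $2s$, such that
\[
\Pr[y\in F]=\frac{\mu(B(y,s))}{\mu(B(y,s+\eta))}\qquad\text{for every }y\in X.
\]
\end{lemma}

\begin{lemma}\label{lem:finite}
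Fix $D\ge1$, $t\ge2$ and $\kappa>0$. Suppose that for every finite metric space and every probability measure $\mu$ of full support on it, there is a probability measure $\nu$ that satisfies~\eqref{eq:sets} and whose support has ultrametric distortion at most $D$. Then such a $\nu$ exists for every compact metric probability space.

Suppose further that, for some fixed $c>0$, the measures $\nu$ in the finite case satisfy
\begin{equation}\label{eq:Lc}
\forall y\in\supp\nu\quad\forall r>0\quad\exists z\in B(y,r/2):\qquad
\nu(B(y,r))\ge\tfrac12\,\mu(B(z,cr))^{1-1/t}.
\end{equation}
Then in the compact case $\nu$ can be chosen to satisfy, in addition, \eqref{eq:Lc} with any $c'\in(0,c)$ in place of $c$.
\end{lemma}

Let $\mu$ be a measure of full support on a finite metric space, and fix an integer $t\ge2$. For $R>0$ define a measure $\mu_R$ by
\begin{equation}\label{eq:muR}
\mu_R(\{y\})=\frac{\mu(\{y\})}{\mu(B(y,R))^{1/t}}.
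\end{equation}
It is nonincreasing in $R$. A set of diameter at most $R$ lies in the ball of radius $R$ around each of its points. Therefore
\begin{equation}\label{eq:small}
\diam(A)\le R\quad\Longrightarrow\quad\mu_R(A)\le\mu(A)^{1-1/t}.
\end{equation}
The following lemma handles one scale.

\begin{lemma}\label{lem:step}
In this setting, let $R,\eta>0$ and let $\sigma\le\mu_{R+t\eta}$. There is a measure $\sigma'\le\mu_R$ with $\supp\sigma'\subseteq\supp\sigma$ and $W(\sigma,\sigma')\le\eta$, such that every $\eta$-component of $\supp\sigma'$ has diameter at most $2(R+(t-1)\eta)$.
\end{lemma}

\begin{proof}
Let $\cC$ consist of the measures $\alpha\le\mu_R$ for which every $\eta$-component of $\supp\alpha$ has diameter at most $2(R+(t-1)\eta)$. This class is $\eta$-local. Pick $i\in\{0,\dots,t-1\}$ uniformly at random, and then pick $F$ by Lemma~\ref{lem:frag} with $s=R+i\eta$. Then $\beta=\mu_R|_F$ always belongs to $\cC$. As in~\cite{MN-ramsey}, the AM--GM inequality produces a telescoping product:
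\[
\Pr[y\in F]=\frac1t\sum_{i=0}^{t-1}\frac{\mu(B(y,R+i\eta))}{\mu(B(y,R+(i+1)\eta))}
\ge\biggl(\frac{\mu(B(y,R))}{\mu(B(y,R+t\eta))}\biggr)^{1/t}.
\]
Hence $\E\beta\ge\mu_{R+t\eta}\ge\sigma$, and Lemma~\ref{lem:round} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:finite} we may assume that $X$ is finite and that $\mu$ has full support. For $k\in\Z$ put $\eta_k=2^{-k}$ and $R_k=\tau\eta_k$. We construct probability measures $(\sigma_k)_{k\in\Z}$ with the following properties.
\begin{enumerate}[\quad(A)]
\item $\sigma_k\le\mu_{R_k}$.
\item $\supp\sigma_k\subseteq\supp\sigma_{k-1}$ and $W(\sigma_{k-1},\sigma_k)\le\eta_k$.
\item Every $\eta_k$-component of $\supp\sigma_k$ has diameter at most $2(\tau+t-1)\eta_k$.
\end{enumerate}
As long as $R_k\ge\diam(X)$ we have $\mu_{R_k}=\mu$, and we take $\sigma_k=\mu$. For each later $k$, obtain $\sigma_k$ from $\sigma_{k-1}$ by Lemma~\ref{lem:step} with $R=R_k$ and $\eta=\eta_k$. The lemma applies because $t\le\tau$ gives $R_k+t\eta_k\le R_{k-1}$.

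Once $\eta_k$ is smaller than all nonzero distances in $X$, the sequence is constant. Let $\nu$ be its final value and let $U=\supp\nu$. By (B),
\begin{equation}\label{eq:tail}
U\subseteq\supp\sigma_k\quad\text{and}\quad W(\nu,\sigma_k)\le\sum_{i>k}\eta_i=\eta_k\qquad\text{for every }k\in\Z.
\end{equation}

Given $\eta>0$, choose $k$ with $\eta\le\eta_k<2\eta$. An $\eta$-component of $U$ lies in an $\eta_k$-component of $\supp\sigma_k$. By (C) its diameter is at most $4(\tau+t-1)\eta$. Lemma~\ref{lem:chain} now gives the bound on the distortion.

It remains to prove~\eqref{eq:sets}. For a singleton it follows from (A) and~\eqref{eq:small}, since $\nu=\sigma_k$ for large $k$. If $\diam(A)>0$, choose $k$ with
\[
\diam(A)\le(\tau-2)\eta_k<2\diam(A).
\]
Then $\eta_k\le\kappa\diam(A)$, and $N_{\eta_k}(A)$ has diameter at most $\tau\eta_k=R_k$. By~\eqref{eq:tail}, (A) and~\eqref{eq:small},
\[
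\nu(A)\le\sigma_k(N_{\eta_k}(A))\le\mu_{R_k}(N_{\eta_k}(A))\le\mu(N_{\eta_k}(A))^{1-1/t}
\le\mu\bigl(N_{\kappa\diam(A)}(A)\bigr)^{1-1/t}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tight}]
For the upper bound, apply Theorem~\ref{thm:main} with $t=\lceil1/\e\rceil$ and $\tau=t+4/\delta$. The exponent is at least $1-\e$, the dilation is $1+4/(\tau-2)\le1+\delta$, and the distortion is $8t-4+16/\delta\le12/\e+16/\delta$.

For the lower bound, let $X$ be the circle of length $1$ with the arc-length metric and Lebesgue measure. Let $(U,\nu)$ be a skeleton with distortion $D$, exponent $1-\e$ and dilation $1+\delta$. Every closed arc $I$ is a ball, so
\begin{equation}\label{eq:arc}
\nu(I)\le\bigl((1+\delta)|I|\bigr)^{1-\e}.
\end{equation}
By Lemma~\ref{lem:chain}, $U\ne X$. Let $g>0$ be the length of a longest arc of $X\setminus U$. Applying~\eqref{eq:arc} to the complement of this arc gives $(1+\delta)(1-g)\ge1$, that is, $(1-g)/g\ge1/\delta$. The antipode of a point of $U$ is within distance $g/2$ of $U$, so $\diam(U)\ge(1-g)/2$. Moreover, $U$ is a single $\eta$-component for every $\eta>g$. Lemma~\ref{lem:chain} yields $D\ge(1-g)/(2g)\ge1/(2\delta)$.

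A lower bound of order $1/\e$ is known~\cite{MN-skeleton}, and it can be seen in the same example. Let $K$ be the intersection of $U$ with a closed half circle, chosen so that $\nu(K)\ge1/2$. We regard $K$ as a subset of $\R$. By Lemma~\ref{lem:chain}, a compact subset of $K$ of diameter $L>0$ has a gap of length at least $L/D$. It therefore splits into two compact sets whose diameters add up to at most $(1-1/D)L$. After $n$ rounds of splitting, $K$ is covered by at most $2^n$ arcs of total length at most $e^{-n/D}$. By~\eqref{eq:arc} and H\"older's inequality,
\[
\tfrac12\le(1+\delta)\,2^{n\e}e^{-n(1-\e)/D}.
\]
Letting $n\to\infty$ gives $D\ge(1-\e)/(\e\log2)\ge1/\e-1$. Since $D\ge1$, it follows that $2D\ge1/\e$.
\end{proof}

\section{Remarks}\label{sec:remarks}

The dilation has no effect on Hausdorff dimension, but it enters quantities that integrate over the radius. An example is the functional
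\[
\delta_2(X)=\sup_\mu\inf_{x\in X}\int_0^\infty\sqrt{\log\frac1{\mu(B(x,r))}}\,dr
\]
of a finite metric space, where $\mu$ ranges over the probability measures on $X$. Mendel and Naor~\cite{MN-skeleton} observed that a skeleton with exponent $\theta$ and dilation $C$ retains a fraction $\sqrt\theta/C$ of this integral. They deduced Talagrand's theorem~\cite{Talagrand} that a subset of bounded ultrametric distortion captures a constant fraction of $\delta_2(X)$. Applying Theorem~\ref{thm:main} with $\tau=t+1$ to a nearly optimal $\mu$, we see that the fraction can be arbitrarily close to $1$. Namely, every finite metric space $X$ has a subset $U$ of ultrametric distortion at most $8t$ with
\[
\delta_2(U)\ge(1-5/t)\,\delta_2(X),
\]
because $\sqrt{1-1/t}\cdot(t-1)/(t+3)>1-5/t$.

A regular skeleton cannot in general have dilation $C<3$, whatever its distortion. Let $E$ be a set of $n>2^t$ points at mutual distance $2$, and let $\mu$ be uniform on $E$. For each $S\subseteq E$ add a point $x_S$ at distance $1$ from the points of $S$, distance $3$ from the points of $E\setminus S$, and distance $2$ from the other added points. This defines a metric space. Suppose that $\nu$ satisfies~\eqref{eq:skeleton} with $\theta=1-1/t$, as well as~\eqref{eq:lower}, and put $S=\supp\nu$. Taking $r=0$ in~\eqref{eq:skeleton} shows that $S\subseteq E$. Taking $r=1/2$ in~\eqref{eq:lower} shows that each point of $S$ has mass at least $n^{-\theta}/2$. Hence $|S|\le2n^\theta<n$. But then $\nu(B(x_S,1))=1$, while $\mu(B(x_S,C))\le|S|/n<1$ for $C<3$, a contradiction.

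We have not determined the optimal constants in Corollary~\ref{cor:tight}, and we have made no attempt to optimize those in Theorem~\ref{thm:regular}. As in~\cite{M-ahlfors,M-regular}, the two balls in~\eqref{eq:lower} need not be concentric.

\section{The leading constant in the distortion}\label{sec:constant}

Naor and Tao~\cite{NT} obtain the constant $2e$ by fragmenting along a geometric sequence of radii with a single random phase. A phase that is fixed once and for all does not yield a density bound such as $\sigma_k\le\mu_{R_k}$. We therefore let the phase drift slowly, so that it is forgotten after $m$ steps, and we apply Lemma~\ref{lem:round} once every $m$ steps.

\begin{proof}[Proof of Theorem~\ref{thm:2e}]
Put $D=2e^{1+1/m}t$. By Lemma~\ref{lem:finite}, it suffices to obtain distortion $D$ and~\eqref{eq:sets} with $\kappa=4e^{2m+1}/t$ when $X$ is finite and $\mu$ has full support.

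\emph{Weights.} A phase is an element $\phi\in\R/2\Z$, and $\|\phi\|\in[0,1]$ denotes its distance from $0$. For $y\in X$, $u\in\R$ and $j\in\Z$ define
\[
s(j,\phi)=e^{-j-\|\phi\|},\qquad h_y(u)=-\log\mu(B(y,e^{-u})),\qquad
L_j(y,\phi)=\log\frac{\mu(B(y,e^{1/t}s(j,\phi)))}{\mu(B(y,s(j,\phi)))}\ge0.
\]
The average of $L_j(y,\phi)$ over a uniform phase is $\bar L_j(y)=\int_j^{j+1}(h_y(u)-h_y(u-1/t))\,du$. The function $h_y$ is nondecreasing and vanishes near $-\infty$, so
\begin{equation}\label{eq:sumL}
\sum_{j\le n}\bar L_j(y)=\int_{n+1-1/t}^{n+1}h_y(u)\,du\le\frac{h_y(n+1)}t.
\end{equation}
Let $v$ be uniform in $[-1,1]$. For $k\in\Z$ set
\[
\Lambda_k(y,\phi,v)=\sum_{i=1}^mL_{km+i}\Bigl(y,\phi+\frac{iv}m\Bigr),\qquad
w_{k,\phi}(y)=\exp\Bigl(\sum_{j\le(k+1)m}\bar L_j(y)-\E_v\Lambda_k(y,\phi,v)\Bigr).
\]
By~\eqref{eq:sumL},
\begin{equation}\label{eq:wbound}
w_{k,\phi}\,\mu\le\mu_{R_k},\qquad\text{where }R_k=e^{-(k+1)m-1}.
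\end{equation}
For fixed $\phi$, the phase $\phi+v$ is uniform, and so are its translates. Hence
\[
\E_v\log w_{k+1,\phi+v}(y)=\sum_{j\le(k+2)m}\bar L_j(y)-\sum_{i=1}^m\bar L_{(k+1)m+i}(y)=\sum_{j\le(k+1)m}\bar L_j(y).
\]
Jensen's inequality now gives
\begin{equation}\label{eq:jensen}
\E_v\bigl[w_{k+1,\phi+v}(y)\,e^{-\Lambda_k(y,\phi,v)}\bigr]\ge w_{k,\phi}(y).
\end{equation}

\emph{Local classes.} Call a set \emph{$s$-good} if, for every $\eta>0$, its $\eta$-components have diameter at most $\max\{2s,D\eta\}$. This property passes to subsets. Put $\eta_k=e^{-(k-1)m}/t$. Let $\cC_k$ be the class of measures $\sigma$ such that for every $\eta_k$-component $P$ of $\supp\sigma$ there is a phase $\phi$ for which
\[
P\text{ is $s(km,\phi)$-good}\qquad\text{and}\qquad\sigma|_P\le w_{k,\phi}\,\mu.
\]
This class is $\eta_k$-local. We claim that each $\sigma\in\cC_k$ is dominated by the expectation of a random element of $\cC_{k+1}$.

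Fix an $\eta_k$-component $P$ of $\supp\sigma$ and a phase $\phi$ for it. Sample $v$, and put $s_i=s(km+i,\phi+iv/m)$ for $0\le i\le m$. Consecutive phases differ by at most $1/m$, so
\[
2s_{i-1}\le2e^{1+1/m}s_i=Ds_i/t.
\]
Given $v$, sample independent sets $F_1,\dots,F_m$, where $F_i$ comes from Lemma~\ref{lem:frag} with $s=s_i$ and $\eta=s_i/t$. By induction on $i$, the set $P_i=P\cap F_1\cap\dots\cap F_i$ is $s_i$-good. Indeed, for $\eta\le s_i/t$ its $\eta$-components have diameter at most $2s_i$, because $P_i\subseteq F_i$. For $\eta>s_i/t$ they have diameter at most $\max\{2s_{i-1},D\eta\}=D\eta$.

It follows that $\beta_P=w_{k+1,\phi+v}\,\mu|_{P_m}$ belongs to $\cC_{k+1}$. Since $1+1/t\le e^{1/t}$, every $y\in P$ satisfies $\Pr[y\in P_m\mid v]\ge e^{-\Lambda_k(y,\phi,v)}$. By~\eqref{eq:jensen}, $\E\beta_P\ge\sigma|_P$. Distinct components $P$ are at distance greater than $\eta_k>\eta_{k+1}$, so $\sum_P\beta_P\in\cC_{k+1}$. This proves the claim.

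\emph{The skeleton.} If $R_k\ge\diam(X)$, then $w_{k,\phi}=1$ and $X$ is $s(km,\phi)$-good, so $\mu\in\cC_k$. For these $k$ put $\sigma_k=\mu$. For later $k$, the claim and Lemma~\ref{lem:round} give $\sigma_k\in\cC_k$ with $\supp\sigma_k\subseteq\supp\sigma_{k-1}$ and $W(\sigma_{k-1},\sigma_k)\le\eta_k$. The sequence is eventually equal to a probability measure $\nu$.

If $\eta_{k+1}<\eta\le\eta_k$, then an $\eta$-component of $\supp\nu$ lies in an $\eta_k$-component of $\supp\sigma_k$. Its diameter is therefore at most $\max\{2e^{-km},D\eta\}$. This maximum equals $D\eta$, since $2e^{-km}=2t\eta_{k+1}$. By Lemma~\ref{lem:chain} the distortion is at most $D$.

Finally, $\sigma_k\le\mu_{R_k}$ by~\eqref{eq:wbound}, which gives~\eqref{eq:sets} for singletons. Put $\zeta_k=2\eta_{k+1}=2e^{m+1}R_k/t$. Then $W(\nu,\sigma_k)\le\sum_{i>k}\eta_i\le\zeta_k\le R_k/4$. If $\diam(A)>0$, choose $k$ with $2\diam(A)\le R_k<2e^m\diam(A)$. Then $\zeta_k\le\kappa\diam(A)$, and $N_{\zeta_k}(A)$ has diameter at most $R_k$. By~\eqref{eq:small},
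\[
\nu(A)\le\sigma_k(N_{\zeta_k}(A))\le\mu(N_{\zeta_k}(A))^{1-1/t}\le\mu\bigl(N_{\kappa\diam(A)}(A)\bigr)^{1-1/t}.\qedhere
\]
\end{proof}

\section{Regular skeletons with bounded dilation}\label{sec:regular}

To bound $\nu$ from below, we add a second operation at each scale. Wherever the current measure is too light, its mass is collected into isolated cells, and the construction is restarted inside each of them. Following~\cite{M-ahlfors,M-regular}, the cells and the small balls in~\eqref{eq:lower} come from a hierarchy of nets. We use the following finite version of Christ's cubes~\cite{Christ}, which is also proved in Appendix~\ref{sec:appendix}.

\begin{lemma}\label{lem:cubes}
Let $X$ be a finite metric space and let $r_k=4^{-k}$. There are partitions $(\cQ_k)_{k\in\Z}$ of $X$ such that $\cQ_{k+1}$ refines $\cQ_k$, and every cell of $\cQ_k$ has diameter at most $r_k$ and contains a ball of radius $r_k/16$.
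\end{lemma}

The next lemma collects the light mass. Its last step, the choice of a minimal subfamily, is taken from Mendel's balanced-subtree lemma~\cite[Lemma~4.3]{M-ahlfors}; see also~\cite{M-regular}. We write $\mathbf 1_y$ for the unit mass at $y$.

\begin{lemma}\label{lem:collect}
Let $X$ be a finite metric space, $\ell:X\to(0,\infty)$, and $0<r'\le r$. Let $\sigma$ be a measure with $\sigma(B(y,r))\ge\ell(y)/2$ for all $y\in\supp\sigma$. Then there are a measure $\sigma'\le\sigma$, a set $Y\subseteq\supp\sigma$, and numbers $m_y\in[\ell(y)/2,\ell(y)]$ for $y\in Y$, such that:
\begin{enumerate}[\quad(i)]
\item $\sigma'(B(y,r'))\ge\ell(y)/2$ for all $y\in\supp\sigma'$.
\item For $y\in Y$, the ball $B(y,r')$ contains no point of $\supp\sigma'$ and no other point of $Y$.
\item $W\bigl(\sigma,\ \sigma'+\sum_{y\in Y}m_y\mathbf 1_y\bigr)\le9r$.
\end{enumerate}
\end{lemma}

\begin{proof}
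Start with $\sigma'=\sigma$. As long as some $y\in\supp\sigma'$ violates (i), declare $y$ a \emph{site}, and set
\[
a_y=\min\{\ell(y)/2,\ \sigma'(B(y,r))\}\ge\sigma'(B(y,r')).
\]
Remove from $\sigma'$ an amount $a_y$ of mass lying in $B(y,r)$, including all the mass in $B(y,r')$, and set it aside at $y$. Each step shrinks $\supp\sigma'$, so the process stops. At that point (i) holds, and (ii) holds for the set of all sites.

Let $a=\sum_ya_y\mathbf 1_y$ be the mass that was set aside. Then $W(\sigma,\sigma'+a)\le r$. Every site $y$ satisfies
\begin{equation}\label{eq:site}
a(B(y,2r))\ge\ell(y)/2.
\end{equation}
Indeed, either $a_y=\ell(y)/2$, or all of $\sigma|_{B(y,r)}$ was set aside, at sites within distance $2r$ of $y$.

Now scan the sites in nonincreasing order of $\ell$. If a site is within distance $4r$ of an earlier leader, it joins the group of one such leader. Otherwise it becomes the leader of a new group. A group $G$ with leader $y_G$ lies in $B(y_G,4r)$, and $\ell\le\ell(y_G)$ on $G$. The balls $B(y_G,2r)$ are pairwise disjoint. By~\eqref{eq:site}, we can allot to each group $G$ a part of $a$ of mass exactly $\ell(y_G)/2$ that lies in $B(y_G,2r)$. After doing so for all groups, allot to each $G$ also whatever is left of $a$ on $G$. All of $a$ is now allotted. The share of $G$ lies in $B(y_G,4r)$, and its mass $M$ satisfies
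\[
\frac{\ell(y_G)}2\le M\le\frac{\ell(y_G)}2+\sum_{y\in G}\frac{\ell(y)}2\le\sum_{y\in G}\ell(y).
\]

Choose an inclusion-minimal $G'\subseteq G$ for which $L=\sum_{y\in G'}\ell(y)\ge M$. If $G'$ is a singleton, then $L\le\ell(y_G)\le2M$. Otherwise, for any $y\in G'$, minimality gives $\ell(y)<M$ and $L-\ell(y)<M$, so again $L\le2M$. Hence the numbers $m_y=\ell(y)M/L$, $y\in G'$, lie in $[\ell(y)/2,\ell(y)]$ and add up to $M$. Redistribute the share of $G$ so that each $y\in G'$ receives $m_y$. This moves mass by at most $8r$. The union $Y$ of the sets $G'$ thus satisfies (ii) and (iii).
\end{proof}

Fix a finite metric space $X$, a probability measure $\mu$ of full support, an integer $t\ge2$, and partitions as in Lemma~\ref{lem:cubes}. Let $Q_k(y)$ be the cell of $\cQ_k$ that contains $y$, and put
\[
\theta=1-1/t,\qquad\tau=\max\{t,243\},\qquad\ell_k(y)=\mu(Q_k(y))^\theta.
\]
Note that $\ell_k\le\ell_{k-1}$.

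\begin{lemma}\label{lem:cell}
Let $j\in\Z$, $H\in\cQ_j$, and $\mu(H)^\theta/2\le M\le\mu(H)^\theta$. There is a measure $\nu$ of total mass $M$, supported in $H$, such that:
\begin{enumerate}[\quad(a)]
\item $\supp\nu$ has ultrametric distortion at most $32\tau$.
\item $\nu(A)\le\mu(N_{160\diam(A)}(A))^\theta$ for every nonempty $A\subseteq X$.
\item $\nu(B(x,44r_k))\ge\ell_k(x)/2$ for all $x\in\supp\nu$ and $k\ge j$.
\end{enumerate}
\end{lemma}

\begin{proof}
For all sufficiently large $j$ the cell $H$ is a singleton, and the point mass of size $M$ works. We argue by downward induction, and assume the lemma for all levels greater than $j$.

\emph{Construction.} Let $\mu^H_R$ be the measure~\eqref{eq:muR} formed in the space $(H,d,\mu|_H)$. Put $R_k=81r_k$ and $\eta_k=3R_k/\tau$. Then $\eta_k\le r_k$ and $R_k+t\eta_k\le4R_k=R_{k-1}$. We construct measures $(\sigma_k)_{k\in\Z}$ on $H$ with the following properties.
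\begin{enumerate}[\quad(A)]
\item $\sigma_k\le\mu^H_{R_k}$ and $\supp\sigma_k\subseteq\supp\sigma_{k-1}$.
\item Every $\eta_k$-component of $\supp\sigma_k$ has diameter at most $8R_k-2\eta_k=(8\tau/3-2)\eta_k$.
\item If $k\ge j$, then $\sigma_k(B(y,3r_k))\ge\ell_k(y)/2$ for all $y\in\supp\sigma_k$.
\end{enumerate}
For $k\le j$ take $\sigma_k=(M/\mu(H))\,\mu|_H$ and $Y_k=\varnothing$. The three properties hold by the bounds on $M$, because $\diam(H)\le r_k$.

Let $k>j$. Apply Lemma~\ref{lem:step} in $H$ to $\sigma_{k-1}$, with $R=R_k$ and $\eta=\eta_k$. The resulting measure $\tilde\sigma_k$ satisfies (A) and (B), and $W(\sigma_{k-1},\tilde\sigma_k)\le r_k$. For $y\in\supp\tilde\sigma_k\subseteq\supp\sigma_{k-1}$ we therefore have
\[
\tilde\sigma_k(B(y,13r_k))\ge\sigma_{k-1}(B(y,3r_{k-1}))\ge\ell_{k-1}(y)/2\ge\ell_k(y)/2.
\]
Apply Lemma~\ref{lem:collect} to $\tilde\sigma_k$, with $\ell=\ell_k$, $r=13r_k$ and $r'=3r_k$. It gives a measure $\sigma_k\le\tilde\sigma_k$, which satisfies (A)--(C), a set $Y_k\subseteq\supp\sigma_{k-1}\setminus\supp\sigma_k$, and masses $m_y$ for $y\in Y_k$.

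For $y\in Y_k$, let $\nu_y$ be the measure that the induction hypothesis provides for the level $k$, the cell $Q_k(y)\subseteq H$ and the mass $m_y$. We call $\nu_y$ a \emph{piece of level $k$}. Since $W(m_y\mathbf 1_y,\nu_y)\le r_k$,
\begin{equation}\label{eq:119}
W\Bigl(\sigma_{k-1},\ \sigma_k+\sum_{y\in Y_k}\nu_y\Bigr)\le r_k+9\cdot13r_k+r_k=119r_k.
\end{equation}
The sets $Y_k$ are pairwise disjoint, so only finitely many of them are nonempty. By~\eqref{eq:119}, $\sigma_k$ is then eventually equal to a measure $\sigma_\infty$, possibly zero. Define
\[
\nu^{>k}=\sigma_\infty+\sum_{i>k}\sum_{y\in Y_i}\nu_y,\qquad\nu=\nu^{>j}.
\]
Thus $\nu$ is the sum of $\nu^{>k}$ and the pieces of level at most $k$. Summing~\eqref{eq:119} gives
\begin{equation}\label{eq:40}
W(\sigma_k,\nu^{>k})\le119\sum_{i>k}r_i\le40r_k\qquad\text{for every }k\in\Z.
\end{equation}
In particular, $\nu$ has mass $M$. We need two geometric facts about it.

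\emph{Anchors.} For every $x\in\supp\nu^{>k}$ there is a point $x^*\in Q_{k+1}(x)\cap\supp\sigma_k$. If $x\in\supp\sigma_\infty$, take $x^*=x$. If $x\in\supp\nu_y$ with $y\in Y_i$ and $i>k$, take $x^*=y$.

\emph{Isolation.} If $\nu_y$ is a piece of level $k$, then $N_{r_k}(\supp\nu_y)$ is disjoint from $\supp(\nu-\nu_y)$. Indeed, $\supp\nu_y\subseteq B(y,r_k)$. By Lemma~\ref{lem:collect}(ii), the ball $B(y,3r_k)$ misses $\supp\sigma_\infty$ and every $y'\ne y$ in $\bigcup_{i\ge k}Y_i$. For such $y'$ we have $\supp\nu_{y'}\subseteq B(y',r_k)$. This settles $\sigma_\infty$ and the pieces of level at least $k$. For a piece of smaller level, exchange the roles of the two pieces.

\emph{Proof of} (a). We verify the condition of Lemma~\ref{lem:chain}. Let $P$ be an $\eta$-component of $\supp\nu$, and choose $i$ with $\eta\le r_i<4\eta$. If $P$ meets the support of a piece of level at most $i$, then by isolation it is an $\eta$-component of that support, and the induction hypothesis applies.

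Otherwise $P\subseteq\supp\nu^{>i}$, and each $x\in P$ has an anchor $x^*\in\supp\sigma_i$ with $d(x,x^*)\le r_{i+1}<\eta$. Choose $k$ with $3\eta\le\eta_k<12\eta$. Then $r_k\ge\eta_k>r_{i+1}$, so $k\le i$ and $\supp\sigma_i\subseteq\supp\sigma_k$. The anchors of an $\eta$-chain in $P$ form a $3\eta$-chain. Hence all the anchors lie in one $\eta_k$-component of $\supp\sigma_k$. By (B),
\[
\diam(P)\le2\eta+(8\tau/3-2)\cdot12\eta\le32\tau\eta.
\]

\emph{Proof of} (b). If $\diam(A)>0$, choose $k$ with $\diam(A)\le r_k<4\diam(A)$. If $A$ is a singleton, choose $k$ so large that $N_{40r_k}(A)=A$. In both cases $A'=H\cap N_{40r_k}(A)$ is contained in $N_{160\diam(A)}(A)$ and has diameter at most $81r_k=R_k$.

If $A$ meets the support of a piece $\nu_y$ of level at most $k$, then $\nu(A)=\nu_y(A)$ by isolation, and the induction hypothesis applies. Otherwise, by~\eqref{eq:40}, (A) and~\eqref{eq:small},
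\[
\nu(A)=\nu^{>k}(A)\le\sigma_k(A')\le\mu^H_{R_k}(A')\le\mu(A')^\theta.
\]

\emph{Proof of} (c). If $x$ lies in the support of a piece of level at most $k$, the induction hypothesis applies. Otherwise $x$ has an anchor $x^*\in Q_k(x)\cap\supp\sigma_k$. By~\eqref{eq:40} and (C),
\[
\nu(B(x,44r_k))\ge\nu^{>k}(B(x^*,43r_k))\ge\sigma_k(B(x^*,3r_k))\ge\ell_k(x^*)/2=\ell_k(x)/2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:regular}]
Suppose first that $X$ is finite and $\mu$ has full support. Choose $j$ with $r_j/16\ge\diam(X)$, so that $\cQ_j=\{X\}$. Apply Lemma~\ref{lem:cell} with $H=X$ and $M=1$. Property (c) then holds for $k<j$ too, because for such $k$ the ball in (c) is all of $X$.

Given $y\in\supp\nu$ and $r>0$, choose $k$ with $44r_k\le r<176r_k$. The cell $Q_k(y)$ contains a ball $B(z,r_k/16)$. Here $d(y,z)\le r_k\le r/2$ and $r_k/16>r/2816$. So (c) implies~\eqref{eq:Lc} with $c=1/2816$.

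For compact $X$, apply Lemma~\ref{lem:finite} with $D=32\tau$, $\kappa=160$ and $c'=1/3000$, and put $U=\supp\nu$. The dilation is $1+2\kappa=321$. Finally, $z\in B(y,r/2)$ implies $B(z,r/3000)\subseteq B(y,r)$.
\end{proof}

\appendix

\section{Proofs of the auxiliary lemmas}\label{sec:appendix}

\begin{proof}[Proof of Lemma~\ref{lem:chain}]
Suppose that $d\le\rho\le Dd$ for an ultrametric $\rho$. Then the endpoints $x,y$ of an $\eta$-chain satisfy $d(x,y)\le\rho(x,y)\le D\eta$. Conversely, assume the condition on components, and define
\[
\rho(x,y)=D\cdot\inf\{\eta>0:\ x\text{ and }y\text{ lie in the same $\eta$-component}\}.
\]
Concatenation of chains gives the ultrametric inequality. Two-point chains give $\rho\le Dd$, and the assumption gives $\rho\ge d$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:frag}]
Let $z_1,z_2,\dots$ be independent points with law $\mu/\mu(X)$. For $y\in X$ let $n(y)$ be the first $n$ with $z_n\in B(y,s+\eta)$; it is almost surely finite. Put $F=\{y:\ d(y,z_{n(y)})\le s\}$. The law of $z_{n(y)}$ is the normalized restriction of $\mu$ to $B(y,s+\eta)$, which gives the formula for $\Pr[y\in F]$.

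If $y,y'\in F$ and $n(y)<n(y')$, then $d(y,z_{n(y)})\le s$ and $d(y',z_{n(y)})>s+\eta$, so $d(y,y')>\eta$. Hence $n(\cdot)$ is constant on each $\eta$-component of $F$, and the component lies in a ball of radius $s$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:finite}]
Write $\theta=1-1/t$. Partition $X$ into finitely many Borel sets of diameter at most $1/n$, and move the $\mu$-mass of each to one of its points. The resulting measure $\mu^{(n)}$ has finite support $X_n$, and every closed $A\subseteq X$ satisfies
\[
\mu^{(n)}(A)\le\mu(N_{1/n}(A)),\qquad\mu(A)\le\mu^{(n)}(N_{1/n}(A)).
\]
Let $\nu^{(n)}$ be the measure given by the hypothesis for $(X_n,d,\mu^{(n)})$. After passing to a subsequence, $\nu^{(n)}$ converges weakly to a probability measure $\nu$ on $X$.

Every $y\in\supp\nu$ is a limit of points $y_n\in\supp\nu^{(n)}$. Hence an $\eta$-chain in $\supp\nu$ is a limit of $(\eta+o(1))$-chains in $\supp\nu^{(n)}$, and its endpoints are at distance at most $D\eta$. By Lemma~\ref{lem:chain}, $\supp\nu$ has ultrametric distortion at most $D$.

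Let $A$ be nonempty and closed, and let $h>0$. The interior of $N_h(A)$ contains $A$, and $X_n\cap N_h(A)$ has diameter at most $\diam(A)+2h$. Applying~\eqref{eq:sets} to the latter set whenever it is nonempty, we get
\[
\nu(A)\le\liminf_n\nu^{(n)}(N_h(A))\le\mu\bigl(N_{\kappa\diam(A)+(2\kappa+2)h}(A)\bigr)^\theta.
\]
Letting $h\to0$ proves~\eqref{eq:sets} for $\nu$.

For the second part, fix $y\in\supp\nu$ and $r>0$, and choose $r'<r$ with $cr'>c'r$. Take $y_n\in\supp\nu^{(n)}$ with $y_n\to y$, and let $z_n$ be given by~\eqref{eq:Lc} for $y_n$ and $r'$. Along a subsequence, $z_n\to z\in B(y,r/2)$. For large $n$ in this subsequence, $B(y_n,r')\subseteq B(y,r)$ and $N_{1/n}(B(z,c'r))\subseteq B(z_n,cr')$. Since $B(y,r)$ is closed,
\[
\nu(B(y,r))\ge\limsup_n\nu^{(n)}(B(y,r))\ge\tfrac12\,\mu(B(z,c'r))^\theta.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cubes}]
Let $Z_k\subseteq X$ be a maximal set whose points are at mutual distances greater than $3r_k/8$. Let $p_k:X\to Z_k$ be a nearest-point map; it moves points by at most $3r_k/8$. For large $k$ it is the identity, so $\pi_k=p_k\circ p_{k+1}\circ\cdots$ is well defined. It moves points by at most $\sum_{i\ge k}3r_i/8=r_k/2$.

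Let $\cQ_k$ consist of the nonempty fibers of $\pi_k$. They have diameter at most $r_k$, and $\cQ_{k+1}$ refines $\cQ_k$ because $\pi_k=p_k\circ\pi_{k+1}$. If $z\in Z_k$ and $d(x,z)\le r_k/16$, then $d(\pi_{k+1}(x),z)\le r_k/8+r_k/16=3r_k/16$. So $z$ is the unique point of $Z_k$ nearest to $\pi_{k+1}(x)$, and $\pi_k(x)=z$. Thus the fiber over $z$ contains $B(z,r_k/16)$.
\end{proof}

\end{document}
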